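\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\he}{\widehat{e}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\subhead}[1]{\medskip\noindent\emph{#1:}}

\title{\bfseries Exact Envy-Free Cake Division Under Monotone\\
Likelihood Ratios with Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free division of a cake among $n$ agents, each of whom must receive one interval. For general valuations and $n\ge3$, no finite number of Robertson-Webb queries suffices to find such a division. Barman and Rathi showed that, under the \emph{monotone likelihood ratio property} (MLRP), the envy can be brought below $\eta$ with a number of queries polynomial in $n$, $\log(1/\eta)$, and the logarithm of a Lipschitz constant.

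We prove that under MLRP an \emph{exactly} envy-free division with connected pieces can be found deterministically with $\cO(n)$ queries. The bound involves neither a precision parameter nor a Lipschitz constant, and the valuations need not have densities or full support. It is optimal up to a constant factor, even among randomized algorithms that tolerate constant envy. We also show that MLRP cannot be relaxed to first-order stochastic dominance, an extension proposed by Barman and Rathi. Under that assumption, deterministic algorithms need $(1/\eta)^{\Omega(1)}$ queries already for a constant number of agents.
\end{abstract}

\tableofcontents

\section{Introduction}

Cake cutting models the division of a heterogeneous resource, represented by $[0,1]$, among $n$ agents with different valuations. A division is \emph{envy-free} if nobody prefers another agent's share to her own. When the resource is land or time, each share should also be a single interval, and we impose this requirement throughout.

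Envy-free divisions with connected pieces always exist~\cite{Str80,Su99}, but they are hard to find. In the Robertson-Webb query model, Stromquist~\cite{Str08} ruled out every finite protocol for three or more agents. Allowing an additive envy of $\eta$ helps only to a point: Mackenzie and Suzuki~\cite{MS26b} recently showed that seven agents require $\Omega(\eta^{-1/3})$ queries.

Barman and Rathi~\cite{BR22} identified a broad class that is tractable for every $n$. Positive value densities $f_1,\dots,f_n$ have the \emph{monotone likelihood ratio property} (MLRP) if each ratio $f_{i+1}/f_i$ is nondecreasing. Examples include linear densities, Gaussians with a common variance, and translates of a positive log-concave function. For such instances their algorithm achieves envy at most $\eta$, and their analysis gives $\cO(n^2\log(\lambda/\eta))$ queries, where $\lambda$ is a Lipschitz constant of the queries. To our knowledge this has remained the best bound. Their algorithm is a binary search that converges to an exact solution, so it leaves open whether Stromquist's impossibility persists under MLRP.

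\head{Our Results and Techniques} We determine the query complexity of envy-free division under MLRP up to a constant factor. It is $\Theta(n)$, for exact and for approximate envy-freeness alike.

\subhead{Envy-Freeness} We compute an exactly envy-free allocation with $\cO(n)$ queries and $\cO(n\log n)$ further operations (Theorem~\ref{thm:main}). Under MLRP, the cumulative value of agent $i+1$ is a convex function of the cumulative value of agent $i$. We sample each of these functions at constantly many points and solve the interpolated instance. Three ideas turn this into an exact algorithm.

First, we solve the interpolated instance by a \emph{centered ripple division}. In the ripple divisions of~\cite{BR22}, every agent is indifferent between her piece and the next, which leaves no room for error. In the centered variant, both envy constraints at a cut have slack proportional to the curvature of the convex function near that cut. The interpolation error there is only a small fraction of the same quantity.

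Second, we correct the interpolation errors in decreasing order of curvature. The order matters, because a cut may have no slack at all, and it must then be placed exactly. Our corrections form a geometric series, and each cut has enough slack to absorb all those made once it has been fixed.

Third, we decide where to sample by recursing on the even-numbered agents. We show that every envy-free allocation among these agents locates each cut of the full instance to within a constant number of pieces.

Barman and Rathi observe that envy-free cuts can be irrational, and that approximate cuts can need $\Omega(\log\lambda)$ bits. These are obstacles to writing the cuts in binary. Our result concerns queries, whose answers are real numbers, and every cut we output is the answer to a query.

\subhead{Query Lower Bound} A short argument shows that $\lfloor n/2\rfloor$ queries are necessary, even for Gaussian densities and envy $1/2$ (Theorem~\ref{thm:lower}).

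\subhead{Stochastic Dominance} Barman and Rathi propose extending their ideas to first-order stochastic dominance, which is implied by MLRP. We prove that even their approximate guarantee fails in that class (Theorem~\ref{thm:fosd}). The proof adapts the price construction of Kawase, Roy, and Sanpui~\cite{KRS26}. As in~\cite{MS26b}, the construction is used to encode a planar Brouwer problem through table lookups. The new step is a choice of penalties that orders the agents by stochastic dominance.

\head{Additional Related Work} For general valuations, a number of queries polylogarithmic in $1/\eta$ suffices for up to five agents~\cite{BN22,HR25,MS26b,FHLT26}, and $\Omega(\log(1/\eta))$ queries are necessary from three agents on~\cite{BN22}. With explicit piecewise-constant densities the problem is PPAD-complete~\cite{KRS26}. Exact protocols with polynomially many queries are now known if the shares may be disconnected~\cite{MS26a,Azi26}.

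Exact algorithms also exist for several classes described by finitely many parameters, with or without connectivity. These include piecewise-linear~\cite{KLP13}, polynomial~\cite{Bra15}, and single-peaked linear~\cite{WW19} densities, and uniform densities on ordered intervals~\cite{AFG17}. In contrast, valuations with MLRP cannot in general be learned from finitely many queries.

The fact that MLRP reduces envy-freeness to comparisons between neighbors comes from~\cite{BR22}. The convexity characterization of the likelihood ratio order is classical; see, e.g.,~\cite{LR92}. Interpolating between quantiles is a standard tool for approximate envy-freeness~\cite{HR25}. Our recursion on every second agent resembles the one used to search totally monotone matrices~\cite{AKM87}.

\section{Notation and Preliminaries}

\noindent\textbf{Problem Instances:} The agents are $[n]=\{1,\dots,n\}$. Agent $i$ has a continuous nondecreasing \emph{cumulative value function} $F_i:[0,1]\to[0,1]$ with $F_i(0)=0$ and $F_i(1)=1$. She values $I=[a,b]$ at $v_i(I)=F_i(b)-F_i(a)$. We write $Q_i(y)$ for the leftmost point at which $F_i$ equals $y$.

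\head{Robertson-Webb Query Model} The query $\Eval_i(a,b)$ returns $v_i([a,b])$. The query $\Cut_i(a,\tau)$ returns the leftmost $b\ge a$ with $v_i([a,b])=\tau$, or $1$ if there is none. Thus one query reveals $F_i(x)$ or $Q_i(y)$. When measuring time, we charge one unit for a query, a comparison, or an arithmetic operation on real numbers.

\head{Allocations and Envy-Freeness} An \emph{allocation} partitions the whole cake into $n$ intervals and gives one interval $I_i$ to each agent $i$. It is \emph{$\eta$-envy-free} if $v_i(I_i)\ge v_i(I_j)-\eta$ for all $i,j$, and \emph{envy-free} if this holds with $\eta=0$. In the latter case $v_i(I_i)\ge1/n>0$. An allocation is \emph{ordered} if $I_i=[x_{i-1},x_i]$ for cuts $0=x_0\le\dots\le x_n=1$.

\head{Monotone Likelihood Ratio Property} Write $i\preceq j$ if
\begin{equation}\label{eq:mlrp}
v_j(I)\,v_i(J)\le v_i(I)\,v_j(J)
\end{equation}
for all intervals $I=[a,b]$ and $J=[c,d]$ with $b\le c$. An instance \emph{satisfies MLRP} if the agents can be indexed so that $1\preceq2\preceq\dots\preceq n$. We call such an indexing an \emph{MLRP order}.

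If the agents have densities with $f_j(x)f_i(y)\le f_i(x)f_j(y)$ for all $x\le y$, then integration gives~\eqref{eq:mlrp}. Hence the definition includes the instances of~\cite{BR22}. It also allows densities that vanish, such as those of~\cite{AFG17}, which are uniform on intervals whose left and right endpoints appear in the same order.

\head{First-Order Stochastic Dominance} An instance has this property if the agents can be indexed so that $F_1\ge F_2\ge\dots\ge F_n$ pointwise.

\section{Main Results}

\noindent\textbf{Envy-Freeness:} Our main theorem is proved in Section~\ref{sec:ef}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for every $n$-agent instance satisfying MLRP, computes an envy-free allocation with $\cO(n)$ Robertson-Webb queries and in $\cO(n\log n)$ time. The algorithm need not be given an MLRP order.
\end{theorem}

For positive densities with MLRP, every envy-free allocation is Pareto optimal, even among divisions with disconnected shares~\cite{BR22}. In that setting our output is therefore exactly Pareto optimal as well.

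\head{Query Lower Bound} Section~\ref{sec:lower} shows that the linear bound is tight.

\begin{theorem}\label{thm:lower}
Let $n\ge2$. Suppose that a randomized algorithm finds a $\frac12$-envy-free allocation, with probability at least $\frac12$, whenever the densities are Gaussians with a common variance (restricted to the cake and normalized). Then it makes at least $\lfloor n/2\rfloor$ queries in the worst case, even if it is given an MLRP order.
\end{theorem}

\head{Stochastic Dominance} Section~\ref{sec:fosd} treats the weaker assumption.

\begin{theorem}\label{thm:fosd}
There is a constant $N$ such that every deterministic algorithm that finds $\eta$-envy-free allocations for $N$ agents under first-order stochastic dominance makes $\Omega\big(\eta^{-1/4}/\log(1/\eta)\big)$ queries in the worst case. This holds even for piecewise-constant densities with values between $1/2$ and $\cO(\eta^{-1/4})$.
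\end{theorem}

The queries in these instances have Lipschitz constant $\lambda=\cO(\eta^{-1/4})$. So no bound polynomial in $n$, $\log\lambda$, and $\log(1/\eta)$ is possible for deterministic algorithms.

\section{Implications of the Monotone Likelihood Ratio Property}

A \emph{transfer function} is a continuous, nondecreasing, convex map $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$. Since $\varphi(y)/y$ is nondecreasing, we have $\varphi(y)\le y$, and $\varphi$ is strictly increasing on the set where it is positive. The following lemma is proved in Appendix~\ref{app:transfer}.

\begin{lemma}\label{lem:transfer}
We have $i\preceq j$ if and only if $F_j=\varphi\circ F_i$ on $[0,Q_i(1)]$ for some transfer function $\varphi$. In that case $\varphi=F_j\circ Q_i$, and:
\begin{itemize}
\item[(i)] $\varphi\circ F_i\le F_j\le F_i$ on the whole cake;
\item[(ii)] inequality~\eqref{eq:mlrp} holds for all $I=[a,b]$ and $J=[c,d]$ with $a\le c$ and $b\le d$;
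\item[(iii)] $Q_i(1/2)\le Q_j(1/2)$, with equality only if $F_i=F_j$.
\end{itemize}
Moreover, the relation $\preceq$ is transitive.
\end{lemma}

By transitivity and (iii), sorting the agents by $Q_i(1/2)$ yields an MLRP order, at a cost of $n$ queries. Until the end of Section~\ref{sec:ef} we assume that the agents are indexed in this order, and we put $\varphi_i=F_{i+1}\circ Q_i$ for $i<n$. \emph{Evaluating $\varphi_i$ at a point takes two queries.} By transitivity, every subset of the agents also satisfies MLRP.

The next lemma is the argument that Barman and Rathi use for ripple divisions.

\begin{lemma}\label{lem:local}
Consider an ordered allocation in which every agent values her own piece positively and envies neither neighbor. Then, for every $i$,
\[
v_i(I_1)\le\dots\le v_i(I_i)\ge\dots\ge v_i(I_n).
\]
In particular, the allocation is envy-free.
\end{lemma}
\begin{proof}
For $i\le j<n$, inequality~\eqref{eq:mlrp} gives $v_j(I_j)v_i(I_{j+1})\le v_i(I_j)v_j(I_{j+1})\le v_i(I_j)v_j(I_j)$. Dividing by $v_j(I_j)$ yields $v_i(I_{j+1})\le v_i(I_j)$. For $1<j\le i$ we similarly have $v_i(I_{j-1})v_j(I_j)\le v_j(I_{j-1})v_i(I_j)\le v_j(I_j)v_i(I_j)$.
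\end{proof}

We will describe the $i$th cut by agent $i$'s value $y_i$ for the cake to its left. In these coordinates, envy-freeness can be tested through the transfer functions alone.

\begin{lemma}\label{lem:test}
Let $y_1,\dots,y_{n-1}\in(0,1)$ and $y_n=1$. Put $u_1=y_1$ and $u_{i+1}=y_{i+1}-\varphi_i(y_i)$. Suppose that all $u_i$ are positive and that, for each $i<n$,
\begin{align}
\varphi_i(y_i)-\varphi_i(y_i-u_i)&\le u_{i+1},\tag{L}\\
\varphi_i(y_i+u_i)-\varphi_i(y_i)&\ge u_{i+1}\qquad\text{if }y_i+u_i<1.\tag{R}
\end{align}
Then the cuts $x_i=Q_i(y_i)$, $i\in[n-1]$, form an ordered envy-free allocation with $v_i(I_i)=u_i$.
\end{lemma}
\begin{proof}
Set $x_0=0$ and $x_n=1$. For $i\in[n-1]$ we have $F_{i+1}(x_i)=\varphi_i(y_i)<y_{i+1}=F_{i+1}(x_{i+1})$. Hence the cuts increase and $v_i(I_i)=u_i$. The left side of (L) equals $v_{i+1}(I_i)$, so agent $i+1$ does not envy agent $i$.

Suppose that $i$ envies $i+1$. Then $y_i+u_i<F_i(x_{i+1})\le1$, and (R) gives $\varphi_i(y_i+u_i)\ge y_{i+1}>0$. As $\varphi_i$ increases strictly where it is positive, Lemma~\ref{lem:transfer}(i) leads to the contradiction
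\[
y_{i+1}=F_{i+1}(x_{i+1})\ge\varphi_i(F_i(x_{i+1}))>\varphi_i(y_i+u_i)\ge y_{i+1}.
\]
Lemma~\ref{lem:local} completes the proof.
\end{proof}

\section{Envy-Freeness}\label{sec:ef}

Section~\ref{sec:ripple} solves instances whose transfer functions are known and piecewise linear. Section~\ref{sec:round} converts a solution for sufficiently fine interpolants into an exact solution of the true instance. Section~\ref{sec:locate} obtains such interpolants from constantly many samples per agent, and Section~\ref{sec:proof} combines these steps.

\subsection{Centered Ripple Divisions}\label{sec:ripple}

\begin{definition}[Centered Ripple Division]\label{def:ripple}
A centered ripple division for transfer functions $\varphi_1,\dots,\varphi_{n-1}$ is a sequence $(y_i,w_i)_{i\in[n]}$ of pairs of positive numbers such that $y_1=w_1$, $y_n=1$, and, for every $i<n$,
\[
y_i+\tfrac{w_i}2\le1,\qquad y_{i+1}=\varphi_i(y_i)+w_{i+1},\qquad
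w_{i+1}\ge\varphi_i\big(y_i+\tfrac{w_i}2\big)-\varphi_i\big(y_i-\tfrac{w_i}2\big).
\]
The last inequality is required to be an equality unless $y_i+w_i/2=1$.
\end{definition}

Here $w_i$ is agent $i$'s value for her own piece. If we slide that piece to the right by half of its value, then agent $i+1$ values the result as much as her own piece. The exception covers the case in which sliding exhausts agent $i$'s support.

\begin{lemma}\label{lem:rippleEF}
If $(y_i,w_i)_i$ is a centered ripple division for the transfer functions of an instance, then the cuts $Q_i(y_i)$, $i\in[n-1]$, form an ordered envy-free allocation with $v_i(I_i)=w_i$.
\end{lemma}
\begin{proof}
The increment of a convex function over an interval of length $w_i$ does not decrease when the interval moves right. This gives (L) with $u_i=w_i$. It also gives (R), because equality holds in Definition~\ref{def:ripple} when $y_i+w_i<1$. Now apply Lemma~\ref{lem:test}.
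\end{proof}

\begin{lemma}\label{lem:compute}
Given piecewise-linear transfer functions $\varphi_1,\dots,\varphi_{n-1}$ with $\cO(1)$ pieces each, a centered ripple division for them exists and can be computed in $\cO(n\log n)$ time.
\end{lemma}
\begin{proof}
We construct continuous, nondecreasing, piecewise-linear functions $s_i(t)$ and $w_i(t)$ of $t\ge0$. Both will vanish at $0$, and $w_i$ will be unbounded. Start with $s_1(t)=0$ and $w_1(t)=t$. Given $s_i$ and $w_i$, let $t_i$ be the least solution of $s_i(t)+\frac32w_i(t)=1$. With $\bar t=\min\{t,t_i\}$, define
\begin{align}
s_{i+1}(t)&=\varphi_i\big(s_i(\bar t)+w_i(\bar t)\big),\label{eq:s}\\
w_{i+1}(t)&=\varphi_i\big(s_i(\bar t)+\tfrac32w_i(\bar t)\big)-\varphi_i\big(s_i(\bar t)+\tfrac12w_i(\bar t)\big)+(t-\bar t).\label{eq:w}
\end{align}
The increment of $\varphi_i$ over an interval is nondecreasing in both the left endpoint and the length of the interval. So the new functions have the required properties.

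We claim that $w_i(t)=0$ implies $s_i(t)=0$. This is clear for $i=1$. Suppose that $w_{i+1}(t)=0$. If $w_i(\bar t)=0$, then induction gives $s_{i+1}(t)=\varphi_i(0)=0$. Otherwise $\varphi_i$ is constant, and hence zero, on an interval of positive length around $s_i(\bar t)+w_i(\bar t)$. Again $s_{i+1}(t)=0$.

Choose $\tau_n$ with $s_n(\tau_n)+w_n(\tau_n)=1$, and put $\tau_i=\min\{\tau_{i+1},t_i\}$ for $i<n$. By~\eqref{eq:s} and~\eqref{eq:w}, the pairs $\big(s_i(\tau_i)+w_i(\tau_i),\,w_i(\tau_i)\big)$ satisfy all the relations in Definition~\ref{def:ripple}. To check positivity, suppose that $w_i(\tau_i)=0$, so that also $s_i(\tau_i)=0$. If $i<n$, then $\tau_i<t_i$, which gives $\tau_{i+1}=\tau_i$ and $w_{i+1}(\tau_{i+1})=0$. Repeating this step yields $s_n(\tau_n)+w_n(\tau_n)=0$, a contradiction.

Each stage creates $\cO(1)$ new breakpoints, so a direct implementation takes $\cO(n^2)$ time. Appendix~\ref{app:time} reduces this to $\cO(n\log n)$.
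\end{proof}

\subsection{From Interpolants to Exact Envy-Freeness}\label{sec:round}

For each $i<n$, let $S_i\subset[0,1]$ be a finite set of \emph{nodes} that contains $0$ and $1$. Let $\hphi_i$ be the piecewise-linear interpolant of $\varphi_i$ at these nodes. It is a transfer function, and $\hphi_i\ge\varphi_i$. Let $(y_i,w_i)_i$ be a centered ripple division for the interpolants, and fix
\[
h=1/300.
\]
We call the nodes \emph{fine} for this division if, for every $i<n$, each closed subinterval of $[y_i-w_i,\min\{1,y_i+w_i\}]$ of length $hw_i$ contains a point of $S_i$.

To measure the effect of moving the $i$th cut from $y_i$ to $y_i+dw_i$, define
\begin{equation}\label{eq:e}
e_i(d)=\frac{\varphi_i(y_i+dw_i)-\hphi_i(y_i)}{w_{i+1}}-d,\qquad
\he_i(d)=\frac{\hphi_i(y_i+dw_i)-\hphi_i(y_i)}{w_{i+1}}-d.
\end{equation}
These convex functions are defined whenever $0\le y_i+dw_i\le1$, and in particular on $[-1,\frac12]$. The \emph{curvature} of cut $i$ is $\sigma_i=\he_i(-\frac12)$, which can be computed from the interpolant. The next lemma bounds both the error near the cut and the slack away from it in terms of this number.

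\begin{lemma}\label{lem:curv}
If the nodes are fine, then for every $i<n$ we have $0\le\sigma_i\le\frac12$, and:
\begin{itemize}
\item[(a)] $|e_i(d)|\le2\sigma_i(|d|+3h)$ whenever $|d|\le\frac1{10}$;
\item[(b)] $e_i(d)\ge\sigma_i$ for every $d$ in the domain of $e_i$ with $|d|\ge\frac12+h$.
\end{itemize}
\end{lemma}
\begin{proof}
Drop the subscript $i$, and call $g$ a node if $y+gw\in S$. We have $e\le\he$, with equality at nodes, and $\he(0)=0$. Definition~\ref{def:ripple} says that $\he(\frac12)\le\he(-\frac12)=\sigma$, with equality unless the domain ends at $\frac12$. Convexity now gives $\sigma\ge0$, and monotonicity of $\hphi$ gives $\sigma\le\frac12$. For $|d|\le\frac12$, convexity also gives $\he(d)\le2\sigma|d|$ and $\he(d)\ge-\he(-d)$. Hence
\[
|\he(d)|\le2\sigma|d|\qquad\text{for }|d|\le\tfrac12.
\]

(a) The upper bound follows from $e\le\he$. For the lower bound, take a node $g\in[d,d+h]$. Then $|g|\le\frac16$ and $e(g)\ge-2\sigma|g|\ge-\sigma/3$. The chord of $e$ over $[g,\frac12]$ therefore has slope at most $(\sigma+\sigma/3)/(1/3)=4\sigma$. By convexity,
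\[
e(d)\ge e(g)-4\sigma(g-d)\ge-2\sigma(|d|+h)-4\sigma h=-2\sigma(|d|+3h).
\]

(b) Let $d\le-\frac12-h$, and take a node $g\in[-\frac12-h,-\frac12]$. Since $\he(0)\le\he(-\frac12)$, convexity gives $e(g)=\he(g)\ge\sigma$. Since $e(0)\le0\le e(g)$, convexity of $e$ gives $e(d)\ge e(g)\ge\sigma$. If some $d\ge\frac12+h$ lies in the domain, then $\he(\frac12)=\sigma$, and the same argument applies with a node in $[\frac12,\frac12+h]$.
\end{proof}

\begin{lemma}\label{lem:round}
Given the interpolants and a centered ripple division for which the nodes are fine, an ordered envy-free allocation of the true instance can be computed with $2(n-1)$ queries and in $\cO(n\log n)$ time.
\end{lemma}
\begin{proof}
\emph{The procedure.} Every index $i\in\{0,\dots,n\}$ is either \emph{free} or \emph{frozen}, and has a displacement $d_i$ and a recorded error $\varepsilon_i$. Initially only $0$ and $n$ are frozen, and all these numbers are zero. The numbers of a frozen index never change. A free index has $\varepsilon_i=0$, and its displacement is determined by the following rule: for consecutive frozen indices $a<b$,
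\begin{equation}\label{eq:ap}
d_a+\varepsilon_a,\ d_{a+1},\ \dots,\ d_b\quad\text{is an arithmetic progression.}
\end{equation}
The \emph{level} of agent $i$ is $\ell_i=1+d_i-d_{i-1}-\varepsilon_{i-1}$. By~\eqref{eq:ap}, we have $\ell_i=\ell_{i+1}$ as long as $i$ is free.

We proceed in rounds $r=0,1,\dots$ until no index is free. In round $r$, let $\theta_r$ be the largest curvature of a free index. Simultaneously freeze all free indices $i$ with $\sigma_i\ge\theta_r/2$ at their current displacements. For each of them, query $x_i=Q_i(y_i+d_iw_i)$ and $F_{i+1}(x_i)$, and record $\varepsilon_i=e_i(d_i)$. Then update the free displacements by~\eqref{eq:ap}. At the end, output the cuts $x_i$.

We sort the curvatures once and keep the frozen indices in a search tree. A displacement needs to be computed only in the round in which it is frozen, from the two nearest previously frozen indices. This gives the stated time and query bounds.

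\medskip\noindent\emph{Size of the corrections.} We have $\theta_0\le\frac12$ and $\theta_{r+1}\le\theta_r/2$. Let $E_r$ be the largest $|\varepsilon_i|$ recorded in round $r$. Take indices $a<b$ that are consecutive frozen indices after this round. The sequence in~\eqref{eq:ap} was an arithmetic progression before the round as well. Its last term has not changed, and its first term has changed by at most $E_r$. Therefore \emph{every displacement and every level changes by at most $E_r$ in round $r$}.

Let $D_r$ be the value of $3h+\max_i|d_i|$ before round $r$. We show by induction that
\[
D_r\le3h\prod_{k=0}^{r-1}(1+2^{-k})\le3h\cdot3\exp(1/2)\le15h.
\]
Indeed, $D_0=3h$. If the bound holds for $r$, then all displacements are at most $12h<\frac1{10}$ in absolute value. Lemma~\ref{lem:curv}(a) gives $E_r\le2\theta_rD_r\le2^{-r}D_r$, and so $D_{r+1}\le(1+2^{-r})D_r$.

It follows that $E_r\le30h\theta_r$. Hence each level changes by at most $60h\theta_r$ over rounds $r,r+1,\dots$ together. If $i$ is frozen in round $r$, then $\theta_r\le2\sigma_i$, and $\ell_i=\ell_{i+1}$ held before that round. The final values therefore satisfy $\ell_j\ge1-30h=0.9$ for all $j\in[n]$ and, for $i\in[n-1]$,
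\begin{equation}\label{eq:final}
|d_i|\le0.04,\qquad|e_i(d_i)|\le30h\sigma_i,\qquad|\ell_{i+1}-\ell_i|\le240h\sigma_i.
\end{equation}

\medskip\noindent\emph{Envy-freeness.} We apply Lemma~\ref{lem:test} to the coordinates $Y_i=y_i+d_iw_i$. We have $Y_n=1$, and $0<Y_i<1$ for $i<n$ because $w_i\le y_i\le1-w_i/2$. The corresponding values are $u_1=Y_1=\ell_1w_1$ and, by~\eqref{eq:e},
\[
u_{i+1}=Y_{i+1}-\varphi_i(Y_i)=w_{i+1}\big(1+d_{i+1}-d_i-e_i(d_i)\big)=\ell_{i+1}w_{i+1}.
\]
All of them are positive. Since $|d_i\pm\ell_i|\ge0.86$, Lemma~\ref{lem:curv}(b) and~\eqref{eq:final} give
\[
e_i(d_i\pm\ell_i)-e_i(d_i)\ge(1-30h)\sigma_i\ge240h\sigma_i\ge|\ell_{i+1}-\ell_i|
\]
whenever the left side is defined. For the minus sign it is always defined, as $Y_i-u_i\ge0$. Thus
\[
\varphi_i(Y_i)-\varphi_i(Y_i-u_i)=w_{i+1}\big(\ell_i+e_i(d_i)-e_i(d_i-\ell_i)\big)\le w_{i+1}\ell_{i+1}=u_{i+1},
\]
which is (L). If $Y_i+u_i<1$, then it is also defined for the plus sign, and
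\[
\varphi_i(Y_i+u_i)-\varphi_i(Y_i)=w_{i+1}\big(\ell_i+e_i(d_i+\ell_i)-e_i(d_i)\big)\ge w_{i+1}\ell_{i+1}=u_{i+1},
\]
which is (R).
\end{proof}

\subsection{Choosing the Nodes}\label{sec:locate}

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. We compare ordered allocations among all agents, with cuts $x_0,\dots,x_n$, to ordered allocations among the agents $2,4,\dots,2m$, with cuts $z_0,\dots,z_m$. A cut with a negative index means the left end of the cake. A cut with an index beyond the last one means the right end.

We say that an instance has \emph{no gaps} if $F_i(a)<F_i(b)$ whenever $a<b$, $F_i(a)>0$, and $F_i(b)<1$. We will need this property only for an auxiliary instance.

\begin{lemma}\label{lem:interlace}
In an MLRP instance with no gaps, let $(x_j)$ be an ordered envy-free allocation among all agents, and let $(z_k)$ be one among the even agents. Then $x_{2k-3}\le z_k\le x_{2k+3}$ for every integer $k$.
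\end{lemma}
\begin{proof}
Only $0<k<m$ needs an argument. Let $a_k$ be the owner of $J_k=[z_{k-1},z_k]$. We prove the upper bound using only that $a_1<\dots<a_m$ and $a_k\le2k$.

Put $q_k=x_{2k+3}$ and $K_k=[q_{k-1},q_k]=I_{2k+2}\cup I_{2k+3}$, where pieces beyond $I_n$ are degenerate. Call $k\in[m-1]$ \emph{bad} if
\[
z_k>q_k\qquad\text{and}\qquad v_{a_{k+1}}(J_k)\ge v_{a_{k+1}}(K_k).
\]
If the upper bound fails, then the least $k$ with $z_k>q_k$ has $J_k\supseteq K_k$, so it is bad. We show that if $k$ is bad, then so is $k+1$. This is impossible, as there are finitely many indices.

Let $k$ be bad and $b=a_{k+1}\le2k+2$. The piece $I_b$ lies to the left of $q_k$, and $J_{k+1}$ lies to the right of $z_k$. Agent $b$ values both positively, so $F_b(q_k)>0$ and $F_b(z_k)<1$. Since there are no gaps, $F_b(z_k)>F_b(q_k)$. Moreover,
\[
v_b(J_{k+1})\ge v_b(J_k)\ge v_b(K_k)\ge v_b(K_{k+1}),
\]
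by envy-freeness of $(z_k)$, badness, and Lemma~\ref{lem:local}, respectively. Adding the two bounds gives $F_b(z_{k+1})>F_b(q_{k+1})$, so $z_{k+1}>q_{k+1}$. Because $z_m=q_m$, this forces $k+1<m$. For $b'=a_{k+2}$, Lemma~\ref{lem:transfer}(ii) now gives
\[
v_{b'}(K_{k+1})\,v_b(J_{k+1})\le v_b(K_{k+1})\,v_{b'}(J_{k+1})\le v_b(J_{k+1})\,v_{b'}(J_{k+1}).
\]
Dividing by $v_b(J_{k+1})>0$ shows that $k+1$ is bad.

For the lower bound, reflect the cake and reverse the order of the agents. This preserves MLRP and the absence of gaps. In the allocation with $m$ pieces, the owner of the $k$th piece now has index $n+1-2(m+1-k)\le2k$. So the upper bound applies. In the original coordinates it reads $z_{m-k}\ge x_{n-2k-3}\ge x_{2(m-k)-3}$.
\end{proof}

Now consider any MLRP instance, and let $(z_k)$ be an ordered envy-free allocation among its even agents. For $i<n$, put $c=\lfloor i/2\rfloor$, $\alpha_i=F_i(z_{c-2})$, and $L_i=F_i(z_{c+2})-\alpha_i$. We use the nodes
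\begin{equation}\label{eq:nodes}
S_i=\{0,1\}\ \cup\ \{F_i(z_k):|k-c|\le2\}\ \cup\ \Big\{\min\Big\{1,\ \alpha_i+\frac{jL_i}{4200}\Big\}:j=0,1,\dots,8400\Big\}.
\end{equation}

\begin{lemma}\label{lem:fine}
The nodes~\eqref{eq:nodes} are fine for every centered ripple division $(y_i,w_i)_i$ of the resulting interpolants $\hphi_i$.
\end{lemma}
\begin{proof}
We build an auxiliary instance with transfer functions $\hphi_i$, copy the allocation $(z_k)$ into it, and apply Lemma~\ref{lem:interlace} there. This instance is used only in the analysis.

\medskip\noindent\emph{The auxiliary instance.} Let $r_1=1$ and $r_{i+1}=r_i+1-\varphi_i(1)$. The cake is $[0,r_n]$; our lemmas apply to it by rescaling. Define $\hF_1(x)=\min\{x,1\}$ and
\[
\hF_{i+1}(x)=\begin{cases}\hphi_i(\hF_i(x))&\text{if }x\le r_i,\\ \min\{1,\ \varphi_i(1)+x-r_i\}&\text{if }x\ge r_i.\end{cases}
\]
By induction, $\hF_i$ is continuous and nondecreasing, first reaches $1$ at $r_i$, and increases strictly on the part of $[0,r_i]$ where it is positive. So the instance has no gaps. By Lemma~\ref{lem:transfer} it satisfies MLRP, with transfer functions $\hphi_i$.

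\medskip\noindent\emph{Copying the cuts.} Let $A_k=\{i\in[n]:|\lfloor i/2\rfloor-k|\le2\}$, which is a set of consecutive agents. We find points $\hz_k$ with
\begin{equation}\label{eq:copy}
\hF_i(\hz_k)=F_i(z_k)\qquad\text{for all }i\in A_k.
\end{equation}
Take $\hz_k=0$ for $k\le0$ and $\hz_k=r_n$ for $k\ge m$. For $0<k<m$, let $j$ be the least agent in $A_k$ with $F_j(z_k)<1$; agent $2k+2$ shows that there is one. If $j=\min A_k$, take any $\hz_k$ with $\hF_j(\hz_k)=F_j(z_k)$. Otherwise $F_{j-1}(z_k)=1$, so $F_j(z_k)\ge\varphi_{j-1}(1)$ by Lemma~\ref{lem:transfer}(i), and we take
\[
\hz_k=r_{j-1}+F_j(z_k)-\varphi_{j-1}(1).
\]
In both cases~\eqref{eq:copy} holds for $j$. It also holds for the earlier agents of $A_k$, for whom both sides equal $1$. Suppose it holds for some $i\ge j$ with $i+1\in A_k$. The number $F_i(z_k)\le F_j(z_k)<1$ belongs to $S_i$, so
\[
\hF_{i+1}(\hz_k)=\hphi_i(F_i(z_k))=\varphi_i(F_i(z_k))=F_{i+1}(z_k).
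\]
This proves~\eqref{eq:copy}.

By~\eqref{eq:copy}, we have $\hF_{2k}(\hz_k)-\hF_{2k}(\hz_{k-1})=v_{2k}([z_{k-1},z_k])>0$ for $k\in[m]$, so $\hz_0<\dots<\hz_m$. Each even agent has the same values as before for her own piece and for the adjacent ones. By Lemma~\ref{lem:local}, $(\hz_k)$ is envy-free among the even agents of the auxiliary instance.

\medskip\noindent\emph{Fineness.} By Lemma~\ref{lem:rippleEF}, the auxiliary instance has an ordered envy-free allocation $(x_j)$ with $\hF_i(x_i)=y_i$ and $\hF_i(x_{i-1})=y_i-w_i$. Fix $i<n$ and $c=\lfloor i/2\rfloor$. Lemma~\ref{lem:interlace} gives
\[
x_{2c-7}\le\hz_{c-2}\le x_{2c-1}\le x_{i-1}\le x_i\le x_{2c+1}\le\hz_{c+2}\le x_{2c+7}.
\]
Thus $[\hz_{c-2},\hz_{c+2}]$ contains agent $i$'s piece, and it is covered by at most $14$ pieces, none of which she envies. By~\eqref{eq:copy},
\[
\alpha_i\le y_i-w_i,\qquad y_i\le\alpha_i+L_i,\qquad w_i\le L_i\le14w_i.
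\]
Hence $[y_i-w_i,y_i+w_i]\subseteq[\alpha_i,\alpha_i+2L_i]$, and the grid in~\eqref{eq:nodes} has spacing at most $14w_i/4200=hw_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{algorithm}[ht]
\caption{\textsc{ExactDivision}}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Query access to agents $1,\dots,n$, indexed in an MLRP order.
\ENSURE An ordered envy-free allocation.
\STATE If $n=1$, give the whole cake to the only agent and stop.
\STATE Recursively compute an ordered envy-free allocation $(z_k)$ among the even agents.
\STATE For each $i<n$, compute the set $S_i$ in~\eqref{eq:nodes} and evaluate $\varphi_i$ on it.
\STATE Compute a centered ripple division for the interpolants $\hphi_i$ (Lemma~\ref{lem:compute}).
\STATE Return the allocation obtained from this division by Lemma~\ref{lem:round}.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Sort the agents by $Q_i(1/2)$ and run Algorithm~\ref{alg}. The even agents satisfy MLRP, so the recursive call is correct by induction. By Lemma~\ref{lem:fine}, the nodes are fine for the division computed in Step~4. By Lemma~\ref{lem:round}, the output is an ordered envy-free allocation.

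Each $S_i$ is determined by five queries and has constant size. So Step~3 makes $\cO(n)$ queries, Step~4 makes none, and Step~5 makes $2(n-1)$. These steps take $\cO(n\log n)$ time. The number of agents is at least halved in each recursive call, so the totals are $\cO(n)$ queries and $\cO(n\log n)$ time.
\end{proof}

\section{Query Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor n/2\rfloor$. Split the cake into $m$ equal parts, and split each part into $n^2$ equal cells. For each $k\in[m]$, independently choose a uniformly random cell $C_k$ of the $k$th part. Agents $2k-1$ and $2k$ both have their mean at the center of $C_k$. If $n$ is odd, agent $n$ has mean $1$. The means are sorted, so $1,\dots,n$ is an MLRP order. Fix a common variance so small that each pair always values its cell at $0.9$ or more.

If no cut lies in the interior of $C_k$, then one piece contains $C_k$, and some agent of the $k$th pair has envy at least $0.8$. So a successful run cuts the interior of every $C_k$.

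Fix $k$, the random choices of the algorithm, and all cells other than $C_k$. If the algorithm does not query the $k$th pair, then its run is the same for all choices of $C_k$. Its cuts meet the interiors of at most $n-1$ of the $n^2$ candidates. Hence the probability that it succeeds without querying this pair is at most $(n-1)/n^2$. An algorithm that makes fewer than $m$ queries always leaves some pair unqueried, so it succeeds with probability at most $m(n-1)/n^2<1/2$.
\end{proof}

\section{First-Order Stochastic Dominance}\label{sec:fosd}

We first show that envy-free allocations under stochastic dominance can be forced to solve a system of equations. We then choose a system that encodes a Brouwer fixed point.

\subsection{Encoding a System of Equations}

Let $A\in\{-1,0,1\}^{s\times s}$ and $\Lambda\ge1$. Let $g_1,\dots,g_s:\mathbb R\to[0,\Lambda]$ be nondecreasing, piecewise linear, and $\Lambda$-Lipschitz. We encode the system $t_u=\sum_vA_{uv}g_v(t_v)$, for $u\in[s]$. The classes, the cycle, and the price argument below follow~\cite{KRS26}.

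Put $R=5s+6$, $N=(s+1)R$, and $B=36N^2\Lambda$. There are $N$ agents. Before normalization the cake is $[0,NB]$, and we think of it as $N$ \emph{slots} of length $B$.

\head{Classes} Split $[N]$ into $s+1$ consecutive blocks of size $R$, and set $A_{0v}=A_{s+1,v}=0$. We partition $[N]$ into classes $V_0,\dots,V_s$. For each $v\in[s]$, block $u$ contains $3-A_{uv}+A_{u-1,v}\in\{1,\dots,5\}$ indices of $V_v$. Its other indices, at least six, belong to $V_0$. Thus
\begin{equation}\label{eq:count}
|V_v\cap[uR]|=3u-A_{uv}\qquad\text{for }u\in[s+1],\ v\in[s].
\end{equation}
Arrange the indices so that every block starts with three indices of $V_0$, the last block also ends with three, and $a_v:=vR$ lies in $V_v$ for each $v\in[s]$.

\head{The Cycle} Let $\pi$ map each index to its successor in the cyclic list
\[
3,\ 1,\ N-2,\ N,\quad a_1+1,\ V_1\setminus\{a_1\},\ a_1,\quad\dots,\quad a_s+1,\ V_s\setminus\{a_s\},\ a_s,\quad\text{the rest of }V_0,
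\]
where each set is listed in any order. Then $\pi(a_v+1)\in V_v\setminus\{a_v\}$ and $\pi(a_v)\in V_0\setminus\{a_v+1\}$. Every other index lies in the same class as its successor. The \emph{favorite} slots of agent $i$ are $i$ and $\pi(i)$.

\head{Penalties} Give the agents distinct ranks $\rho_i\in\{0,\dots,N-1\}$ with $\rho_1=0$, $\rho_3=1$, $\rho_{N-2}=N-2$, and $\rho_N=N-1$. For $0\le j\le N$ let $o_i(j)=\rho_i$, with the exceptions
\[
o_i(0)=0\ \text{ and }\ o_i(N)=N-1\ \text{ for all }i,\qquad o_3(1)=0,\qquad o_{N-2}(N-1)=N-1.
\]
The cumulative penalty of agent $i$ is
\[
C_i(j)=\Lambda\Big(\big|[j]\setminus\{i,\pi(i)\}\big|+3\,o_i(j)\Big).
\]
Slot $1$ is a favorite only of agents $1$ and $3$, and slot $N$ only of agents $N-2$ and $N$. Slot $2$ is not a favorite of agent $3$, and slot $N-1$ is not a favorite of agent $N-2$. So each $o_i$ is nondecreasing and never increases at a favorite slot of $i$. This gives the first of the following two properties.
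\begin{itemize}
\item[(P1)] The penalty $c_{ij}=C_i(j)-C_i(j-1)$ is zero if $j$ is a favorite of $i$, and at least $\Lambda$ otherwise.
\item[(P2)] If $\rho_i<\rho_{i'}$, then $C_{i'}(j)\ge C_i(j)$ for all $j$, and $C_{i'}(j)\ge C_i(j)+\Lambda$ for $2\le j\le N-2$. Also, $C_i(0)=0$ and $C_i(N)=(4N-5)\Lambda$ for all $i$.
\end{itemize}
For (P2), note that $o_{i'}(j)\ge o_i(j)$ and that the two counting terms differ by at most $2$. So the gap is at least $\Lambda$ unless $o_{i'}(j)=o_i(j)$. Such ties occur only at $j\in\{0,N\}$, at $j=1$ for agents $1$ and $3$, and at $j=N-1$ for agents $N-2$ and $N$. In each of these cases the counting terms are equal too.

\head{Valuations} For $0\le j\le N$, let the \emph{zone} $Z_j$ consist of the points of the cake within distance $B/4$ of $jB$. For $x\in Z_j$, define
\[
H_i(x)=-C_i(j)+\begin{cases}g_v(x-jB)&\text{if }j=a_v\text{ and }i\in\{a_v,a_v+1\}\text{ for some }v,\\0&\text{otherwise.}\end{cases}
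\]
Interpolate $H_i$ linearly between consecutive zones. Put $U_i(x)=x+H_i(x)$, and normalize by setting $F_i(x)=U_i(NBx)/U_i(NB)$.

\begin{lemma}\label{lem:encode}
This instance satisfies first-order stochastic dominance, and its densities are piecewise constant with values in $[\frac12,4\Lambda]$. Consider any $\eta$-envy-free allocation, ordered or not, with $\eta\le1/(NB)$. Let $0=\xi_0\le\dots\le\xi_N=NB$ be its cuts multiplied by $NB$, and put $t_u=\xi_{a_u}-a_uB$. Then
\[
\Big|t_u-\sum_{v=1}^sA_{uv}\,g_v(t_v)\Big|\le36N^5\Lambda\eta\qquad\text{for all }u\in[s].
\]
\end{lemma}
\begin{proof}
Any two values of $H_i$ differ by at most $4N\Lambda$. So the slope of $H_i$ has absolute value less than $\frac12$ between zones, and it lies in $[0,\Lambda]$ inside them. As $NB/2\le U_i(NB)\le NB$, the density bounds follow. If $\rho_i<\rho_{i'}$, then (P2) gives $H_i\ge H_{i'}$ on every zone, and hence everywhere. All agents have the same total $U_i(NB)$, so $F_i\ge F_{i'}$.

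Let $P_j=[\xi_{j-1},\xi_j]$ and $U_i(P_j)=U_i(\xi_j)-U_i(\xi_{j-1})$. In these units the envy is at most $\gamma=NB\eta\le1$. Every agent's value for a piece is within $4N\Lambda$ of its length. By considering the owner of a shortest piece, we see that any two lengths differ by at most $8N\Lambda+1\le9N\Lambda$. The mean length is $B$, so $|\xi_j-jB|\le9N^2\Lambda=B/4$. That is, $\xi_j\in Z_j$ for all $j$.

Write $z_v=g_v(t_v)$ and $z_0=0$. For $j\in V_v$, put $p_j=z_v$, and give $P_j$ the \emph{price} $q_j=|P_j|+p_j$. Then
\[
U_i(P_j)-q_j=b_{ij}-p_j-c_{ij}.
\]
Here $b_{i,a_v}=z_v$ and $b_{i,a_v+1}=-z_v$ for $i\in\{a_v,a_v+1\}$, and all other $b_{ij}$ are zero. We always have $b_{ij}\le p_j$, so by (P1) the right side is at most $-\Lambda$ when $j$ is not a favorite of $i$. On the two favorites it takes a common value of at least $-\Lambda$. This value is $0$ if $i=a_v$, it is $-z_v$ if $i=a_v+1$, and it is $-p_i$ otherwise. So both favorites maximize $U_i(P_j)-q_j$.

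Consequently, the price of the piece that agent $i$ receives is at least $\max\{q_i,q_{\pi(i)}\}-\gamma$. Every piece is received once, so summing over $i$ gives
\[
\sum_i\max\{0,\ q_{\pi(i)}-q_i\}\le N\gamma.
\]
Since $\pi$ is a single cycle, all prices lie within $N\gamma$ of one another, and hence of their mean $\bar q$. By~\eqref{eq:count},
\[
\xi_{uR}=\sum_{j\le uR}q_j-\sum_{v=1}^s(3u-A_{uv})z_v .
\]
For $u=s+1$ this says that $RB=R\bar q-3\sum_vz_v$. For $u\le s$, subtracting $u$ times the latter identity gives $t_u=\sum_vA_{uv}z_v+\sum_{j\le uR}(q_j-\bar q)$. The last sum has absolute value at most $N^2\gamma=36N^5\Lambda\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fosd}}

We use the following lower bound of Hirsch, Papadimitriou, and Vavasis~\cite{HPV89}; see also~\cite{CD08}. \emph{There is a constant $L\ge1$ such that every deterministic algorithm that evaluates an unknown $L$-Lipschitz map $G:[0,1]^2\to[0,1]^2$, and outputs a point $x$ with $\|G(x)-x\|\le\delta$, makes $\Omega(1/\delta)$ evaluations in the worst case.} Here distances are measured in the maximum norm.

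\begin{proof}
Let $\eta$ be sufficiently small and $M=\lfloor\eta^{-1/4}\rfloor$. Write $\clip(t)=\min\{1,\max\{0,t\}\}$. The functions of one variable defined below are continuous and piecewise linear, and are extended to $\mathbb R$ by constants.

\medskip\noindent\emph{Approximating $G$ by functions of one variable.} Divide each cell $[\frac aM,\frac{a+1}M]$, $0\le a<M$, into six equal parts. Let $\beta_0$ rise from $0$ to $1$ on the first part, equal $1$ on the second, fall to $0$ on the third, and vanish on the other three. Let $\beta_1$ vanish on the first three parts and follow the same pattern on the last three. For $k\in\{0,1\}$, let $r_k$ be the staircase that moves from $\max\{a-1,0\}/M$ to $a/M$ on the part of cell $a$ where $\beta_k=1$, and is constant between these parts. At every point, one of $\beta_0,\beta_1$ vanishes. If $t\in[0,1]$ and $\beta_k(t)<1$, then $r_k(t)$ lies in $\{0,\frac1M,\dots,\frac{M-1}M\}$ and within $2/M$ of $t$.

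For $c\in\{1,2\}$, let $T_c$ linearly interpolate the table
\[
T_c\Big(\frac aM+\frac b{2M^2}\Big)=G_c\Big(\frac aM,\frac bM\Big),\qquad0\le a<M,\quad0\le b\le M.
\]
This function is $2LM$-Lipschitz. For $x\in[0,1]^2$, define
\[
\widetilde G_c(x)=\max_{k\in\{0,1\}}\clip\Big(T_c\big(r_k(x_1)+\tfrac{x_2}{2M}\big)-\beta_k(x_1)\Big).
\]
A term with $\beta_k(x_1)=1$ is zero. In any other term, the value of $T_c$ is a convex combination of values of $G_c$ at points within $2/M$ of $x$. As some $\beta_k(x_1)$ vanishes, we get $\|\widetilde G(x)-G(x)\|\le2L/M$.

\medskip\noindent\emph{The system.} The equation $x=\widetilde G(x)$ can be written with $17$ variables, where $k\in\{0,1\}$ and $c\in\{1,2\}$:
\begin{equation}\label{eq:system}
\begin{gathered}
\mu_k=r_k(x_1),\qquad\nu_k=\beta_k(x_1),\qquad\omega=\clip(x_2)/(2M),\qquad\tau_{kc}=T_c(\mu_k+\omega),\\
\psi_{kc}=\clip(\tau_{kc}-\nu_k),\qquad\chi_c=\clip(\psi_{1c}-\psi_{0c}),\qquad x_c=\clip(\psi_{0c}+\chi_c).
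\end{gathered}
\end{equation}
Collect the variables in a vector $\zeta$. The system has the form $\zeta_v=\kappa_v((A'\zeta)_v)$ for a fixed matrix $A'$ with entries in $\{-1,0,1\}$. Each $\kappa_v$ takes values in $[0,1]$, satisfies $\kappa_v=\kappa_v\circ\clip$, and is $6LM$-Lipschitz.

Write $\kappa_v=g_v^+-g_v^-$, where $g_v^-=6LM\cdot\clip$. Both $g_v^+$ and $g_v^-$ are nondecreasing and $\Lambda$-Lipschitz, with values in $[0,\Lambda]$, for $\Lambda=12LM$. Apply Lemma~\ref{lem:encode} to these $s=34$ functions and the matrix
\[
A=\begin{pmatrix}A'&-A'\\A'&-A'\end{pmatrix}.
\]
The number of agents is the constant $N=6160$, and $\eta\le1/(NB)$ holds for small $\eta$.

From an $\eta$-envy-free allocation we obtain numbers $t_v^\pm$, and we set $\zeta_v=g_v^+(t_v^+)-g_v^-(t_v^-)$. By the lemma, both $t_v^+$ and $t_v^-$ are within $\cO(M\eta)$ of $(A'\zeta)_v$. So $\zeta$ satisfies each equation of~\eqref{eq:system} up to $\cO(M^2\eta)$. Let $x^*=(\clip(x_1),\clip(x_2))$, where $x_1,x_2$ are taken from $\zeta$. The variables $\mu_k,\nu_k,\omega$ are then within $\cO(M^2\eta)$ of the values computed exactly from $x^*$. In the remaining equations, the error grows by a factor $\cO(M)$ at $T_c$ and by constant factors elsewhere. Therefore $\|x^*-\widetilde G(x^*)\|=\cO(M^3\eta)$, and hence
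\[
\|x^*-G(x^*)\|=\cO(1/M).
\]

\medskip\noindent\emph{Simulating the queries.} Each $F_i$ is strictly increasing and piecewise linear, with $\cO(M^2)$ breakpoints whose positions do not depend on $G$. Its value at a breakpoint requires at most one evaluation of $G$. By binary search over the breakpoints, any Robertson-Webb query can be answered exactly with $\cO(\log M)$ evaluations. Computing $x^*$ takes $\cO(1)$ more. The Brouwer lower bound thus forces $\Omega(M/\log M)$ queries, which is the claimed bound.
\end{proof}

\section{Conclusion and Future Work}

Under MLRP, exact envy-free division with connected pieces has query complexity $\Theta(n)$. Under first-order stochastic dominance, even a polylogarithmic dependence on the precision is impossible for deterministic algorithms.

We have not optimized the constants. Algorithm~\ref{alg} samples each transfer function at thousands of points, and a protocol with a few queries per agent would be of practical interest. We do not know the least number of agents for which stochastic dominance requires $(1/\eta)^{\Omega(1)}$ queries. Finally, our time bound counts operations on real numbers. We have not bounded the bit length of the intermediate values when the densities are given explicitly.

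\begin{thebibliography}{FHLT26}

\bibitem[AFG$^+$17]{AFG17}
R.~Alijani, M.~Farhadi, M.~Ghodsi, M.~Seddighin, and A.~S. Tajik.
Envy-free mechanisms with minimum number of cuts. In \emph{AAAI}, 2017.

\bibitem[AKM$^+$87]{AKM87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2, 1987.

\bibitem[Azi26]{Azi26}
H.~Aziz. A deterministic polynomial-query protocol for envy-free cake cutting. arXiv:2611.30002, 2026.

\bibitem[BN22]{BN22}
S.~Br\^anzei and N.~Nisan. The query complexity of cake cutting. In \emph{NeurIPS}, 2022.

\bibitem[BR22]{BR22}
S.~Barman and N.~Rathi. Fair cake division under monotone likelihood ratios. \emph{Mathematics of Operations Research}, 2022. Earlier versions in \emph{EC} 2020 and arXiv:2006.00481.

\bibitem[Br\^a15]{Bra15}
S.~Br\^anzei. A note on envy-free cake cutting with polynomial valuations. \emph{Information Processing Letters}, 115, 2015.

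\bibitem[CD08]{CD08}
X.~Chen and X.~Deng. Matching algorithmic bounds for finding a Brouwer fixed point. \emph{Journal of the ACM}, 55, 2008.

\bibitem[FHLT26]{FHLT26}
A.~Filos-Ratsikas, A.~Hollender, M.~Latifian, and G.~Tyrovolas. Envy-free cake-cutting for five agents. arXiv:2611.33149, 2026.

\bibitem[HPV89]{HPV89}
M.~D. Hirsch, C.~H. Papadimitriou, and S.~A. Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{Journal of Complexity}, 5, 1989.

\bibitem[HR25]{HR25}
A.~Hollender and A.~Rubinstein. Envy-free cake-cutting for four agents. \emph{Journal of the ACM}, 2025. arXiv:2311.02075.

\bibitem[KLP13]{KLP13}
D.~Kurokawa, J.~K. Lai, and A.~D. Procaccia. How to cut a cake before the party ends. In \emph{AAAI}, 2013.

\bibitem[KRS26]{KRS26}
Y.~Kawase, B.~Roy, and M.~A. Sanpui. PPAD-completeness of contiguous envy-free cake cutting with additive valuations. arXiv:2610.19690, 2026.

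\bibitem[LR92]{LR92}
E.~L. Lehmann and J.~Rojo. Invariant directional orderings. \emph{Annals of Statistics}, 20, 1992.

\bibitem[MS26a]{MS26a}
S.~Mackenzie and M.~Suzuki. Exact envy-free cake cutting with polynomial expected queries. arXiv:2610.28535, 2026.

\bibitem[MS26b]{MS26b}
S.~Mackenzie and M.~Suzuki. Nearly settling the complexity of connected $\varepsilon$-envy-free cake cutting. arXiv:2611.20890, 2026.

\bibitem[Str80]{Str80}
W.~Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly}, 87, 1980.

\bibitem[Str08]{Str08}
W.~Stromquist. Envy-free cake divisions cannot be found by finite protocols. \emph{Electronic Journal of Combinatorics}, 15(1):R11, 2008.

\bibitem[Su99]{Su99}
F.~E. Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 106, 1999.

\bibitem[WW19]{WW19}
C.~Wang and X.~Wu. Cake cutting with single-peaked valuations. In \emph{COCOA}, 2019.

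\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

\begin{proof}
Let $r=Q_i(1)$, and suppose that $i\preceq j$. If $a<b\le r$ and $F_i(a)=F_i(b)$, then $F_i(b)<1$. Applying~\eqref{eq:mlrp} to $[a,b]$ and $[b,1]$ gives $F_j(a)=F_j(b)$. So $\varphi=F_j\circ Q_i$ satisfies $F_j=\varphi\circ F_i$ on $[0,r]$, and it is the only function that does. It is nondecreasing, vanishes at $0$, and has the interval $[0,F_j(r)]$ as its image, so it is continuous. For adjacent intervals,~\eqref{eq:mlrp} says that consecutive chords of $\varphi$ have nondecreasing slopes. Hence $\varphi$ is convex.

Conversely, suppose that $\varphi$ exists, and let $I$ lie to the left of $J$. If $v_i(J)=0$, then~\eqref{eq:mlrp} is trivial. Otherwise $I\subseteq[0,r]$. Replacing $J$ by $J\cap[0,r]$ preserves $v_i(J)$ and does not increase $v_j(J)$, so we may assume that $J\subseteq[0,r]$. If $v_i(I)=0$, then $v_j(I)=0$ and we are done. Otherwise~\eqref{eq:mlrp} compares the slopes of two chords of $\varphi$, and it follows from convexity.

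(i) On $[0,r]$ the claim follows from $\varphi(y)\le y$. For $x>r$ we have $\varphi(F_i(x))=F_j(r)\le F_j(x)\le1=F_i(x)$.

(ii) Put $\Delta(I,J)=v_i(I)v_j(J)-v_j(I)v_i(J)$. This expression is additive in each argument, and $\Delta(I,I)=0$. Only the case $c<b$ is new. With $X=[a,c]$, $Y=[c,b]$, and $Z=[b,d]$, we have $\Delta(I,J)=\Delta(X,Y)+\Delta(X,Z)+\Delta(Y,Z)\ge0$.

(iii) The inequality follows from $F_j\le F_i$. If equality holds, then $\varphi(1/2)=1/2$. The convex function $\varphi(y)-y\le0$ then attains its maximum at an interior point, so it vanishes identically. By (i), $F_i=F_j$.

Finally, let $i\preceq j\preceq k$, with transfer functions $\varphi$ and $\varphi'$. By (i) we have $Q_i(1)\le Q_j(1)$, so $F_k=\varphi'\circ\varphi\circ F_i$ on $[0,Q_i(1)]$. Since $\varphi'\circ\varphi$ is a transfer function, $i\preceq k$.
\end{proof}

\section{Running Time in Lemma~\ref{lem:compute}}\label{app:time}

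At stage $i$, store the vertices of the polygonal curve $t\mapsto(s_i(t),w_i(t))$ in a balanced search tree ordered by $t$. Beyond the last vertex the curve has direction $(0,1)$. Each tree node may carry a pending affine map of the plane, which applies to its whole subtree and is passed to its children when the node is visited. With this standard representation, searching, inserting a vertex, discarding a suffix, and applying one affine map to a range of vertices each take logarithmic time.

The three functions $s_i+\frac12w_i$, $s_i+w_i$, and $s_i+\frac32w_i$ are nondecreasing in $t$. For each of them and each breakpoint $p$ of $\varphi_i$, including $p=1$, search for the first $t$ at which the function reaches $p$, and insert a vertex there. One of these values is $t_i$; discard the vertices after it. The inserted vertices split $[0,t_i]$ into $\cO(1)$ ranges. On each range,~\eqref{eq:s} and~\eqref{eq:w} express $(s_{i+1},w_{i+1})$ as a single affine function of $(s_i,w_i)$. Applying these maps yields the tree for stage $i+1$.

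The tree always has $\cO(n)$ vertices, so a stage takes $\cO(\log n)$ time. One more search finds $\tau_n$. The stored values $t_i$ then give all the $\tau_i$, and one forward pass through~\eqref{eq:s} and~\eqref{eq:w} recovers the division in $\cO(n)$ time.

\end{document}
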